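\documentclass[a4paper,11pt]{article}

\usepackage{latexsym,amsmath,amssymb}

\title{\textsf{On the positivity of the renormalized Nelson semigroup:\\ a proof by bounded perturbation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Fock}{\mathfrak{F}}
\newcommand{\D}{\mathrm{dom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vphi}{\varphi}
\newcommand{\Pf}{P_{\mathrm{f}}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\Hrl}{H_{\mathrm{ren},\Lambda}}
\newcommand{\Hr}{H_{\mathrm{ren}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{define}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\newtheorem{rem}[Thm]{Remark}
\newtheorem{coro}[Thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Let $\Hr(P)$ be the renormalized Nelson Hamiltonian with total momentum $P$. By a theorem of Miyao, $e^{-\beta\Hr(P)}$ improves positivity in the Fock representation for every $P\in\R^3$ and $\beta>0$. We give a short and elementary proof, valid for massive and massless bosons. A bounded part of the interaction is split off before the ultraviolet cutoff is removed, and the theorem then follows from the first-order Duhamel formula. Nothing about the renormalization is used except that it converges.

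\medskip\noindent
{\bf Mathematics Subject Classification (2020).} Primary: 47D08, 81T16; Secondary: 47B65, 81T10.

\medskip\noindent
{\bf Keywords.} Nelson model; Fr\"ohlich cone; Positivity improving semigroups; Bounded perturbations.
\end{abstract}

\section{Introduction}

Nelson \cite{Nelson} showed that the Hamiltonian of a particle linearly coupled to a scalar Bose field has a limit without ultraviolet cutoff, once a divergent constant is subtracted. Cannon \cite{Cannon} and Fr\"ohlich \cite{Fr1,Fr2} went on to study the model at fixed total momentum, which is the setting of this note.

The Hilbert space is the bosonic Fock space
\begin{align}
\Fock=\bigoplus_{n\ge0}L^2_{\mathrm{sym}}(\R^{3n}),\qquad L^2_{\mathrm{sym}}(\R^0)=\mathbb{C},
\end{align}
and $\psi_n$ denotes the $n$-th component of $\psi\in\Fock$. Fix a coupling constant $g>0$ and a boson mass $m\ge0$. With $\chi_\Lambda$ the indicator function of $\{|k|\le\Lambda\}$, put
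\begin{align}
\omega(k)=\sqrt{k^2+m^2},\qquad v_\Lambda(k)=g\,\frac{\chi_\Lambda(k)}{\sqrt{\omega(k)}}.
\end{align}
For $P\in\R^3$, the free Hamiltonian $H_0(P)=\frac12(P-\Pf)^2+\Hf$ is the self-adjoint operator which multiplies $\psi_n$ by the nonnegative function
\begin{align}
\tfrac12(P-k_1-\cdots-k_n)^2+\omega(k_1)+\cdots+\omega(k_n). \label{Free}
\end{align}
Write $\phi(f)=a(f)+a(f)^*$, where $a(f)$ and $a(f)^*$ are the usual annihilation and creation operators; see (\ref{ab}). The cutoff Hamiltonian, with the self-energy subtracted, is
\begin{align}
\Hrl(P)=H_0(P)-\phi(v_\Lambda)-E_\Lambda,\qquad
E_\Lambda=-\int_{\R^3}dk\,\frac{v_\Lambda(k)^2}{\omega(k)+k^2/2}.
\end{align}
Both $v_\Lambda$ and $\omega^{-1/2}v_\Lambda$ are square integrable, so $a(v_\Lambda)$ and $a(v_\Lambda)^*$ are $\Hf^{1/2}$-bounded. Thus $\phi(v_\Lambda)$ is infinitesimally $H_0(P)$-bounded, and $\Hrl(P)$ is self-adjoint on $\D(H_0(P))$. The renormalized Hamiltonian is defined by the following classical result.

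\begin{Thm}[Existence of the limit \cite{Nelson,Cannon}]\label{UV}
Let $P\in\R^3$. The operators $\Hrl(P)$ are bounded from below uniformly for large $\Lambda$. As $\Lambda\to\infty$, they converge in the strong resolvent sense to a self-adjoint operator $\Hr(P)$ which is bounded from below.
\end{Thm}
Proofs that include $m=0$ can be found in \cite[Section 3]{DH} and \cite{MM}. The theorem amounts to the strong convergence of $e^{-t\Hrl(P)}$ to $e^{-t\Hr(P)}$, which is also taken as known in \cite[Section 4.2]{Miyao1}.

Positivity refers to the {\it Fr\"ohlich cone}
\begin{align}
\Fock_+=\{\psi\in\Fock\,|\,\psi_n\ge0\ \mbox{a.e. for all }n\in\N_0\},\qquad \N_0=\{0,1,2,\dots\}.
\end{align}

\begin{define}{\rm
The elements of $\Fock_+$ are the {\it positive} vectors. If $\psi_n>0$ a.e. for every $n\in\N_0$, then $\psi$ is {\it strictly positive}. A bounded operator $A$ is {\it positivity preserving}, written $A\unrhd0$, if $A\Fock_+\subseteq\Fock_+$. It is {\it positivity improving} if it sends every nonzero positive vector to a strictly positive one. $\diamondsuit$
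}\end{define}

The purpose of this note is a short proof of the next theorem. It is due to Miyao: see \cite[Theorem 1.3]{Miyao1} for $m>0$ and \cite{Miyao2} for $m=0$.

\begin{Thm}\label{Main}
Let $P\in\R^3$ and $\beta>0$. Then the operator $e^{-\beta\Hr(P)}$ is positivity improving.
\end{Thm}

The Perron--Frobenius--Faris theorem \cite{Faris} then has its usual consequence.

\begin{coro}
A ground state of $\Hr(P)$, if there is one, is unique up to a scalar factor and can be chosen strictly positive.
\end{coro}

For a regular, strictly positive form factor, the result goes back to Fr\"ohlich \cite{Fr1,Fr2}. The obstacle in the renormalized model is that a strictly positive matrix element might tend to zero as $\Lambda\to\infty$. Monotonicity in $\Lambda$ is not available to rule this out, because the factor $e^{\beta E_\Lambda}$ tends to zero.

Three ways around the obstacle are known to us. Miyao \cite{Miyao1} factorizes $\Fock$ into low and high momenta and renormalizes the high-momentum Hamiltonian separately. He then removes the unbounded cross term by monotone form convergence and the Trotter formula. An operator algebraic version of this method is given in \cite{Miyao2}. Lampart \cite{Lampart} describes $\Hr(P)$ by interior boundary conditions, and modifies that description so that the terms in an expansion of the resolvent have the right sign. Hinrichs and Hiroshima \cite{HH} combine the renormalized Feynman--Kac formula of Matte and M{\o}ller \cite{MM} with a Trotter-type formula for functional integrals. All of these proofs need information on the ultraviolet limit beyond Theorem \ref{UV}.

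The proof below needs no such information. In outline, we take a {\it bounded} operator $B\unrhd0$, independent of $\Lambda$, which is dominated by $\phi(v_\Lambda)$ for all large $\Lambda$. The interaction left in $\Hrl(P)+B$ still has the right sign, so this operator generates a positivity preserving semigroup. Adding a bounded operator commutes with the limit $\Lambda\to\infty$, so the same holds for $\Hr(P)+B$. Up to here only non-strict inequalities have been passed to the limit. Strict positivity is obtained afterwards, by putting $B$ back with the Duhamel formula. This works at each fixed $\beta$, so no theorem relating ergodicity to positivity improvement is needed.

The tools are old. Lemma \ref{Key} is a fixed-time form of a familiar principle: adding a bounded, positive, irreducible operator to the generator of a positive semigroup makes the semigroup irreducible; cf. \cite[Chapter C-III, Section 3]{Nagel}. Looking at the positive vectors orthogonal to an orbit is an idea of Faris \cite{Faris}, also used in \cite{Miyao1}, and Proposition \ref{PertPP} is his standard perturbation argument. The descent to the vacuum in Proposition \ref{Ergo} is taken from the cutoff theory; see \cite{Fr1} and \cite[Section 3.3]{Miyao1}. What appears to be new is the comparison of $\Hr(P)$ with $\Hr(P)+B$, which makes these tools sufficient. We prove all of them below.

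Section \ref{SecKey} contains the Duhamel argument, and Section \ref{SecB} constructs $B$. The two are combined in Section \ref{SecProof}. Appendix \ref{App} supplies two standard facts from perturbation theory.

\section{An operator theoretic lemma}\label{SecKey}

\subsection{Positivity preserving operators}

The inner product of two positive vectors is nonnegative. Since $\Fock_+$ is a closed convex cone, the property $A\unrhd0$ is stable under sums, products and strong limits.

A vector $u\in\Fock_+$ is strictly positive provided that
\begin{align}
\la\vphi|u\ra>0\quad\mbox{for all }\vphi\in\Fock_+\setminus\{0\}. \label{Strict}
\end{align}
Indeed, taking for $\vphi$ the vacuum gives $u_0>0$. If $u_n$ vanished on a set of positive measure, then the indicator function of $\{u_n=0\}$, restricted to a large centered ball in $\R^{3n}$, would violate (\ref{Strict}).

\subsection{The key lemma}

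\begin{lemm}\label{Key}
Let $H$ be a self-adjoint operator on $\Fock$, bounded from below, and let $B$ be bounded and self-adjoint. Assume that
\begin{align*}
B\unrhd0,\qquad e^{-tH}\unrhd0,\qquad e^{-t(H+B)}\unrhd0\qquad\mbox{for all }t\ge0.
\end{align*}
Let $\vphi,\psi\in\Fock_+$ and $\beta>0$. If $\la\vphi|e^{-\beta H}\psi\ra=0$, then $\la B^n\vphi|e^{-\beta H}\psi\ra=0$ for all $n\in\N_0$.
\end{lemm}
{\it Proof.} The Duhamel formula for the bounded perturbation $B$ gives
\begin{align}
0=\la\vphi|e^{-\beta H}\psi\ra
=\la\vphi|e^{-\beta(H+B)}\psi\ra
+\int_0^\beta ds\,\la\vphi|e^{-s(H+B)}Be^{-(\beta-s)H}\psi\ra .
\end{align}
The first term on the right is nonnegative, and the integrand is nonnegative and continuous on $[0,\beta]$. Hence the integrand vanishes identically. At $s=0$ this says that $\la B\vphi|e^{-\beta H}\psi\ra=0$. Since $B\vphi\in\Fock_+$, the argument can be repeated with $B\vphi$ in place of $\vphi$, and the claim follows by induction. $\Box$

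\section{Bounded field operators}\label{SecB}

\subsection{Definition and domination}

For $\kappa\ge0$, define $b_\kappa$ on $\Fock$ by
\begin{align}
(b_\kappa\psi)_n(k_1,\dots,k_n)=\int_{\R^3}dk\,v_\kappa(k)\,\psi_{n+1}(k,k_1,\dots,k_n),\qquad n\ge0. \label{b}
\end{align}
The Schwarz inequality gives $\|b_\kappa\|\le\|v_\kappa\|<\infty$. The adjoint satisfies $(b_\kappa^*\psi)_0=0$ and
\begin{align}
(b_\kappa^*\psi)_n(k_1,\dots,k_n)=\frac1n\sum_{j=1}^nv_\kappa(k_j)\,\psi_{n-1}(k_1,\dots,k_{j-1},k_{j+1},\dots,k_n),\qquad n\ge1. \label{bstar}
\end{align}
These are the annihilation and creation operators without their square root factors:
\begin{align}
(a(v_\kappa)\psi)_n=\sqrt{n+1}\,(b_\kappa\psi)_n,\qquad
(a(v_\kappa)^*\psi)_n=\sqrt n\,(b_\kappa^*\psi)_n. \label{ab}
\end{align}
We shall use the bounded self-adjoint operators
\begin{align}
B_\kappa=b_\kappa+b_\kappa^*.
\end{align}
Note that $B_0=0$. Since $v_\kappa\ge0$, each of $b_\kappa$, $b_\kappa^*$ and $B_\kappa$ is positivity preserving.

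\begin{Prop}\label{Dom}
If $\Lambda\ge\kappa$, then $\phi(v_\Lambda)-B_\kappa$ maps $\D(H_0(P))\cap\Fock_+$ into $\Fock_+$.
\end{Prop}
{\it Proof.} Let $\psi\in\D(H_0(P))\cap\Fock_+$. Because $v_\Lambda\ge v_\kappa\ge 0$, formulas (\ref{b})--(\ref{ab}) give $(a(v_\Lambda)\psi)_n\ge(b_\kappa\psi)_n$ and $(a(v_\Lambda)^*\psi)_n\ge(b_\kappa^*\psi)_n$ a.e. for every $n$. Add the two inequalities. $\Box$

\subsection{Ergodicity}

\begin{Prop}\label{Ergo}
Given $\vphi,u\in\Fock_+\setminus\{0\}$, there are $\kappa>0$ and $n\in\N_0$ with $\la B_\kappa^n\vphi|u\ra>0$.
\end{Prop}
{\it Proof.} Pick $p,q\in\N_0$ with $\vphi_p\ne0$ and $u_q\ne0$. By (\ref{b}),
\begin{align*}
(b_\kappa^p\vphi)_0=\la v_\kappa^{\otimes p}|\vphi_p\ra,\qquad (b_\kappa^qu)_0=\la v_\kappa^{\otimes q}|u_q\ra,
\end{align*}
where $v_\kappa^{\otimes0}=1$. As $v_\kappa>0$ a.e. on $\{|k|\le\kappa\}$, both numbers are strictly positive for large $\kappa$. Expand the powers of $B_\kappa=b_\kappa+b_\kappa^*$ and drop the terms containing $b_\kappa^*$, all of which are nonnegative. This yields
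\begin{align*}
\la B_\kappa^{p+q}\vphi|u\ra=\la B_\kappa^p\vphi|B_\kappa^qu\ra\ge\la b_\kappa^p\vphi|b_\kappa^qu\ra\ge(b_\kappa^p\vphi)_0\,(b_\kappa^qu)_0>0.\qquad\Box
\end{align*}

\section{Proof of Theorem \ref{Main}}\label{SecProof}

\subsection{$e^{-t(\Hr(P)+B_\kappa)}$ is positivity preserving}

\begin{Prop}\label{PP}
For all $P\in\R^3$, $\kappa\ge0$ and $t\ge0$, we have $e^{-t(\Hr(P)+B_\kappa)}\unrhd0$. In particular, taking $\kappa=0$, we have $e^{-t\Hr(P)}\unrhd0$.
\end{Prop}
{\it Proof.} For $\Lambda\ge\kappa$, write
\begin{align}
\Hrl(P)+B_\kappa=H_0(P)-V-E_\Lambda,\qquad V=\phi(v_\Lambda)-B_\kappa.
\end{align}
The operator $V$ is symmetric and infinitesimally $H_0(P)$-bounded. By Proposition \ref{Dom}, it maps $\D(H_0(P))\cap\Fock_+$ into $\Fock_+$. By (\ref{Free}), $(H_0(P)+\lambda)^{-1}\unrhd0$ for $\lambda>0$. Proposition \ref{PertPP} therefore gives
\begin{align}
e^{-t(\Hrl(P)+B_\kappa)}=e^{tE_\Lambda}e^{-t(H_0(P)-V)}\unrhd0.
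\end{align}
Let $\Lambda\to\infty$ with $\kappa$ fixed. Since $B_\kappa$ is bounded, the left side converges strongly to $e^{-t(\Hr(P)+B_\kappa)}$ by Theorem \ref{UV} and Proposition \ref{PertConv}. $\Box$

\subsection{Completion of the proof}

Let $\beta>0$ and $\psi\in\Fock_+\setminus\{0\}$, and put $u=e^{-\beta\Hr(P)}\psi$. This vector is positive by Proposition \ref{PP}. It is nonzero because $e^{-\beta\Hr(P)}$ is injective, by the spectral theorem.

Suppose that $\la\vphi|u\ra=0$ for some $\vphi\in\Fock_+\setminus\{0\}$. By Proposition \ref{PP}, Lemma \ref{Key} applies to $H=\Hr(P)$ and $B=B_\kappa$ for every $\kappa>0$. Hence $\la B_\kappa^n\vphi|u\ra=0$ for all $\kappa>0$ and $n\in\N_0$, which contradicts Proposition \ref{Ergo}. So (\ref{Strict}) holds, and $u$ is strictly positive. $\Box$

\begin{rem}{\rm
The dimension, the dispersion relations and the values of the constants $E_\Lambda$ play no role. The proof uses only the following:
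\begin{itemize}
\item[(i)] $H_0(P)$ is a nonnegative multiplication operator;
\item[(ii)] $v_\Lambda=\chi_\Lambda v\in L^2$ with $v>0$ a.e., and $\phi(v_\Lambda)$ is infinitesimally $H_0(P)$-bounded;
\item[(iii)] the conclusion of Theorem \ref{UV} holds at the given $P$.
\end{itemize}
It therefore applies without change to the Fr\"ohlich polaron and to the two-dimensional semi-relativistic Nelson model, both of which are treated in \cite{HH}. $\diamondsuit$
}\end{rem}

\appendix

\section{Two standard propositions}\label{App}

\begin{Prop}\label{PertPP}
Let $A\ge0$ be self-adjoint on $\Fock$, with $(A+\lambda)^{-1}\unrhd0$ for all $\lambda>0$. Let $V$ be symmetric and infinitesimally $A$-bounded, with $V(\D(A)\cap\Fock_+)\subseteq\Fock_+$. Then $e^{-t(A-V)}\unrhd0$ for all $t\ge0$.
\end{Prop}
{\it Proof.} For large $\lambda$, the operator $V(A+\lambda)^{-1}\unrhd0$ has norm less than $1$. Hence
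\begin{align*}
(A-V+\lambda)^{-1}=(A+\lambda)^{-1}\sum_{j\ge0}\big[V(A+\lambda)^{-1}\big]^j\unrhd0.
\end{align*}
Thus $\big(1+\frac tn(A-V)\big)^{-n}\unrhd0$ for large $n$, and these operators converge strongly to $e^{-t(A-V)}$ as $n\to\infty$. $\Box$

\begin{Prop}\label{PertConv}
Let $A_\Lambda$ and $A$ be self-adjoint operators with a common lower bound $c$, and suppose that $A_\Lambda\to A$ in the strong resolvent sense. If $B$ is bounded and self-adjoint, then $e^{-t(A_\Lambda+B)}\to e^{-t(A+B)}$ strongly for all $t\ge0$.
\end{Prop}
{\it Proof.} For $|\mathrm{Im}\,z|>\|B\|$, the series
\begin{align*}
(A_\Lambda+B-z)^{-1}=(A_\Lambda-z)^{-1}\sum_{j\ge0}\big[-B(A_\Lambda-z)^{-1}\big]^j
\end{align*}
converges in norm, uniformly in $\Lambda$. Each term converges strongly to the corresponding term for $A$. So $A_\Lambda+B\to A+B$ in the strong resolvent sense, and $f(A_\Lambda+B)\to f(A+B)$ strongly for every bounded continuous function $f$ on $\R$ \cite[Theorems VIII.19 and VIII.20]{RS}. Take $f(x)=\exp(-t\max\{x,\,c-\|B\|\})$. $\Box$

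\end{document}
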